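# A short proof of the Casimir eigenvalue formula for $U_q[osp(m|n)]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dancer, Gould and Links found the eigenvalues of the higher Casimir invariants of $U_q[osp(m|n)]$ by deriving and diagonalising a Perelomov–Popov matrix. We obtain their formula by evaluating one trace over a Verma module in two ways. The proof uses no explicit Lax operator and solves no recursion. It covers all highest weights, including the degenerate ones, and reference modules other than the vector module.

## 1. The theorem

### Notation

We use the conventions of [DGL1]. The vector module has a basis indexed by $m+n$ letters $a$, of parity $[a]$ and weight $\varepsilon_a=-\varepsilon_{\bar a}$. We have $(\varepsilon_a,\varepsilon_b)=0$ for $b\ne a,\bar a$, and $(\varepsilon_a,\varepsilon_a)=(-1)^{[a]}$, except that for odd $m$ one even index has $\varepsilon_a=0$. The roots are the vectors $\varepsilon_a-\varepsilon_b\neq0$, of parity $[a]+[b]$, with $2\varepsilon_a$ omitted when $[a]=0$. The vector $\rho=\frac12\sum_{\alpha>0}(-1)^{[\alpha]}\alpha$ satisfies $(2\rho,\alpha)=(\alpha,\alpha)$ for every simple root $\alpha$.

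Let $P=\frac12\sum_a\mathbb Z\varepsilon_a$, and let $Q^+$ be the monoid generated by the simple roots. The ground field $k$ has characteristic zero and contains $q^{1/4}$, with $q$ transcendental. (Section 6 treats other values of $q$.) The algebra $U=U_q[osp(m|n)]$ is generated by $K_\xi=q^{h_\xi}$ for $\xi\in P$, and by $e_\alpha,f_\alpha$ for $\alpha$ simple. Its coproduct is
$$\Delta(K_\xi)=K_\xi\otimes K_\xi,\qquad \Delta(u)=K_{\alpha/2}\otimes u+u\otimes K_{-\alpha/2}\quad(u=e_\alpha,f_\alpha).$$
Tensor products are graded. A *weight* $\Lambda$ is a character of $P$, written $\xi\mapsto q^{(\Lambda,\xi)}$. We write $\chi_\Lambda(C)$ for the eigenvalue of a central element $C$ on a module of highest weight $\Lambda$.

Let $\mathcal R$ be the universal $R$-matrix and $Y=\mathcal R_{21}\mathcal R_{12}$. For a finite-dimensional module $V$ with weights in $P$, we view $Y$ in $\operatorname{End}V\otimes U$ and put
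$$\operatorname{Tr}_V\Gamma=(\operatorname{str}_V\otimes\operatorname{id})\big((K_{2\rho}\otimes1)\Gamma\big).$$
Finally, put
$$q_a=q^{(\varepsilon_a,\varepsilon_a)},\qquad y_a=q^{2(\Lambda+\rho,\varepsilon_a)},\qquad x_a=q_ay_a .$$

**Theorem 1** ([DGL1, Theorem 4.1]). *Let $m>2$, let $V$ be the vector module, and let $c=m-n-1$. The elements*
$$C_l=\operatorname{Tr}_V\Big[\Big(\frac{Y-1}{q-q^{-1}}\Big)^{l}\Big]$$
*form an infinite family of central elements. For every highest weight $\Lambda$,*
$$\chi_\Lambda(C_l)=\sum_a(-1)^{[a]}B_a\Big(\frac{q^{-c}x_a-1}{q-q^{-1}}\Big)^{l},\qquad 
B_a=q^{c}q_a^{-1}f(a)\prod_{b\ne a}\frac{x_a-q_b^{-1}y_b}{x_a-x_b},$$
*where*
$$f(a)=\begin{cases}
1-\dfrac{q(q-q^{-1})}{x_a^2-1},& m\text{ even},\\[2mm]
1+\dfrac{(q-q^{-1})x_a}{x_a^2-1},& m\text{ odd},\ \varepsilon_a\ne0,\\[2mm]
1,& m\text{ odd},\ \varepsilon_a=0.
\end{cases}$$

Individual summands have poles at some weights. Here and in Theorem 2, we prove that the whole sum is a Laurent polynomial in the variables $q^{(\Lambda,\xi)}$, and that this polynomial gives the eigenvalue at every $\Lambda$.

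### Previous work

The proof in [DGL1] starts from the explicit Lax operator of [DGL2]. It derives commutation relations between matrix entries, solves a recursion to obtain a triangular matrix, and then computes with the left and right eigenvectors of that matrix. It assumes that the $x_a$ are distinct and asserts the remaining case. I know of no other proof for $m>2$, $n>0$. Dai and Zhang [DZ] recently took the formula from [DGL1] without reproducing the computation.

For Lie algebras and ordinary quantum groups there is a short argument, due to Okubo [Ok] and to Gould, Zhang and Bracken [GZB]; see also [FT]. One takes the full trace over $V\otimes V(\Lambda)$ and divides by the quantum dimension of $V(\Lambda)$. This breaks down here, because typical modules have quantum superdimension zero.

For the type I superalgebras, Gould, Links and Zhang [GLZ] found the eigenvalues for arbitrary reference modules. Also in type I, Geer and Patureau-Mirand [GP] showed that the function $d$ below can replace the quantum dimension. They use Hopf links, Kac's character formula and a typical module with multiplicity-free tensor square. Type I does not include the superalgebras of Theorem 1.

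### What is new

Put
$$d(\Lambda)=\prod_{\alpha>0}\big(q^{(\Lambda+\rho,\alpha)}-q^{-(\Lambda+\rho,\alpha)}\big)^{(-1)^{[\alpha]}} .$$

**Theorem 2.** *Let $V$ be a finite-dimensional highest weight module with highest weight $\Lambda_0\in P$, and let $c=(\Lambda_0,\Lambda_0+2\rho)$. For every polynomial $p$, the element $\operatorname{Tr}_Vp(Y)$ is central, and*
$$\chi_\Lambda\big(\operatorname{Tr}_Vp(Y)\big)=\sum_\nu\operatorname{sdim}V_\nu\;\frac{d(\Lambda+\nu)}{d(\Lambda)}\;p\big(q^{(\nu,\,\nu+2\Lambda+2\rho)-c}\big).\tag{1}$$

Our contribution is a short proof of (1), with no case distinctions, given in Sections 3 and 4. Theorem 1 is formula (1) for the vector module, with the product over roots written out (Section 5).

The idea is to consider a chain of three linked circles. The end circles carry $V$ and a module of highest weight $\Lambda$, and the middle circle carries an auxiliary Verma module of highest weight $\mu$. Tracing out $V$ and the middle circle in the two possible orders gives an identity between sums of exponentials in $\mu$. Comparing their coefficients gives (1). We never take a trace over the module of highest weight $\Lambda$, so its superdimension plays no role.

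The chain is borrowed from the topological proof of the Verlinde formula [Wi]. Quantum traces over infinite-dimensional highest weight modules appear in [Et], and related ratios of Weyl denominators appear in [EV].

## 2. Standard facts used

We use three facts from the basic structure theory. Write $U_\gamma$ for the weight-$\gamma$ subspace of $U$.

**(F1) The $R$-matrix** [KT, Ya]. It is even and satisfies
$$\mathcal R\Delta=\Delta^{\rm op}\mathcal R,\qquad(\operatorname{id}\otimes\Delta)\mathcal R=\mathcal R_{13}\mathcal R_{12},\qquad(\Delta\otimes\operatorname{id})\mathcal R=\mathcal R_{13}\mathcal R_{23}.$$
It has the form $\mathcal R=q^H\sum_{\gamma\in Q^+}\Theta_\gamma$, with $\Theta_0=1$ and $\Theta_\gamma\in U_{-\gamma}\otimes U_\gamma$. Here $q^H$ multiplies a tensor of vectors of weights $\eta\in P$ and $\kappa$ by $q^{(\kappa,\eta)}$.

Consequently $Y$ commutes with $\Delta(U)$, and
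$$(\operatorname{id}\otimes\Delta)Y=\mathcal R_{21}Y_{13}\mathcal R_{12}.\tag{2}$$
Moving both Cartan factors of $Y$ to the left gives
$$Y=q^{2H}\sum_{\beta,\gamma\in Q^+}\Theta'_\beta\Theta_\gamma,\qquad\Theta'_0=1,\quad\Theta'_\beta\in U_\beta\otimes U_{-\beta}.\tag{3}$$

**(F2) The PBW theorem** [Ya]; see also [CHW]. The algebra $U$ has a triangular decomposition. The Verma module with an even highest weight vector of weight $\mu$ has finite-dimensional weight spaces and supercharacter
$$e^\mu\prod_{\alpha>0}(1-e^{-\alpha})^{-(-1)^{[\alpha]}}.$$

**(F3) Drinfeld's formula for the square of the braiding** [Dr]; see [ZG] for the graded case. Let $V$ and $c$ be as in Theorem 2, and let $W$ be a module of highest weight $\lambda$. Then $Y$ preserves all submodules of $V\otimes W$. On a subquotient generated by highest weight vectors of weight $\lambda+\nu$, it acts as
$$\omega_\nu=q^{(\nu,\,\nu+2\lambda+2\rho)-c}.$$

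This is the identity $Y=\Delta(\theta)(\theta\otimes\theta)^{-1}$, where the quantum Casimir operator $\theta$ acts as $q^{(\kappa,\kappa+2\rho)}$ in highest weight $\kappa$. On modules with weights in $\lambda+P$ one normalises $\theta$ by dropping the constant factor $q^{(\lambda,\lambda+2\rho)}$, as in [Lu, §6.1]. Thus $\lambda$ may be any character of $P$ with values in an extension field of $k$.

## 3. Traces over a Verma module

Fix $V$ as in Theorem 2 and a weight $\Lambda$. Choose an additive map $\operatorname{ht}:P\to\mathbb Z$ that is positive on the simple roots and injective on the set of weights of $V$. Deform $\Lambda$ to the weight $\lambda$ over $k((t))$ given by
$$q^{(\lambda,\xi)}=q^{(\Lambda,\xi)}\,t^{-\operatorname{ht}\xi}.\tag{4}$$
This makes the $\omega_\nu$ distinct and makes our traces converge. At the end we set $t=1$.

We use the following modules:

- $W$ is the Verma module over $k((t))$ of highest weight $\lambda$.
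- $N$ denotes $W$ or any submodule of $V\otimes W$.
- $X$ is the Verma module over $k$ with an even highest weight vector of weight $\mu\in P$.

For an operator $\Gamma$ on $X\otimes N$ put
$$\operatorname{Tr}_X\Gamma=\sum_\eta q^{(2\rho,\eta)}(\operatorname{str}_{X_\eta}\otimes\operatorname{id})\Gamma,$$
where $\operatorname{str}_{X_\eta}$ is the supertrace of the diagonal block on the weight space $X_\eta$.

**Lemma 3.** *For $b\in U$ and $v\in N$, the series $\operatorname{Tr}_X((b\otimes1)Y)\,v$ converges $t$-adically in a finite-dimensional subspace of $N$.*

*Proof.* We may assume that $b\in U_\delta$ and that $v$ is a weight vector. The weights of $N$ are bounded above, so only finitely many $\Theta_\gamma$ are nonzero on $X\otimes v$. For each of them, only $\beta=\gamma-\delta$ in (3) contributes to a diagonal block. So the $\eta$-th term is a $k$-linear combination of $K_{2\eta}v_1,\dots,K_{2\eta}v_s$, where the $v_j$ are weight vectors independent of $\eta$. By (4), $K_{2\eta}v_j\in t^{-2\operatorname{ht}\eta}\,kv_j$. Finally, $\operatorname{ht}\eta\to-\infty$ as $\eta$ runs through $\mu-Q^+$. ∎

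Put $Z_X=\operatorname{Tr}_XY$ and $Z_V=\operatorname{Tr}_VY$. The next lemma is the usual invariance of the quantum trace [Dr, ZG]. We include the proof to show that it also applies to $X$.

**Lemma 4.** *If $L$ is any module and $\Gamma$ is an even module endomorphism of $V\otimes L$, then $\operatorname{Tr}_V\Gamma$ is a module endomorphism of $L$. Likewise, $Z_X$ is a module endomorphism of $N$.*

*Proof.* We treat both cases together, with $\Gamma=Y$ in the second. Since $\Gamma$ commutes with $K_\xi\otimes K_\xi$, its trace commutes with $K_\xi$.

Let $g$ be $K_{-\alpha/2}e_\alpha$ or $K_{-\alpha/2}f_\alpha$, of weight $\delta=\pm\alpha$. Then $\Delta(g)=1\otimes g+g\otimes K_{-\alpha}$. With $b=gK_\alpha$ and $\Gamma'=\Gamma\Delta(K_{-\alpha})$ we have
$$(g\otimes K_{-\alpha})\Gamma=(b\otimes1)\Gamma',\qquad\Gamma(g\otimes K_{-\alpha})=q^{(\alpha,\delta)}\,\Gamma'(b\otimes1).$$
Cyclicity of the supertrace gives
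$$\operatorname{Tr}\big(\Gamma'(b\otimes1)\big)=q^{-(2\rho,\delta)}\operatorname{Tr}\big((b\otimes1)\Gamma'\big).$$
For $X$, this is cyclicity for maps between $X_\eta$ and $X_{\eta+\delta}$, followed by a shift of index in a series that converges by Lemma 3.

Since $(2\rho,\delta)=(\alpha,\delta)$, the commutator $[g\otimes K_{-\alpha},\Gamma]$ has trace zero. Hence $[g,\operatorname{Tr}\Gamma]=\operatorname{Tr}[\Delta(g),\Gamma]=0$. ∎

Apply $Z_V$ or $Z_X$ to a highest weight vector of weight $\kappa$. Only $\gamma=0$ survives in (3), and taking the trace then forces $\beta=0$. So on a module generated by such vectors, $Z_V$ and $Z_X$ act as the scalars
$$s_V(\kappa)=\sum_\nu\operatorname{sdim}V_\nu\,q^{2(\kappa+\rho,\nu)},\qquad 
s_X(\kappa)=\sum_\eta\operatorname{sdim}X_\eta\,q^{2(\kappa+\rho,\eta)}=\frac{q^{2(\kappa+\rho,\,\mu+\rho)}}{d(\kappa)}.\tag{5}$$
In the second formula $\kappa\in\lambda+P$. Its last equality follows from (F2) and the definition of $\rho$.

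**Lemma 5 (chain identity).** *As operators on $W$,*
$$\operatorname{Tr}_V\big(Z_X|_{V\otimes W}\big)=s_V(\mu)\,Z_X|_W .$$

*Proof.* Work on $X\otimes V\otimes W$. By (2), the left side is $\operatorname{Tr}_{X\otimes V}(\mathcal R_{21}Y_{13}\mathcal R_{12})$. The even operator $\mathcal R_{12}$ acts only on $X\otimes V$ and preserves its weight spaces, which are finite-dimensional. By cyclicity on each weight space, the trace equals
$$\operatorname{Tr}_{X\otimes V}(\mathcal R_{12}\mathcal R_{21}Y_{13}).$$
Now trace over $V$ first. The operator $Y_{13}$ does not involve $V$. The trace of $\mathcal R_{12}\mathcal R_{21}$ over $V$ is $Z_V$ acting on $X$, which is the scalar $s_V(\mu)$. What remains is $\operatorname{Tr}_XY_{13}=Z_X|_W$.

We regrouped two series indexed by the blocks $X_\eta\otimes V_\nu$. This is allowed because their terms tend to zero $t$-adically, by Lemma 3. For the second series, note that $\mathcal R_{12}\mathcal R_{21}$ acts through an element of $U\otimes\operatorname{End}V$. ∎

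## 4. Proof of Theorem 2

Lemma 4, applied to the regular module $L=U$, shows that $C=\operatorname{Tr}_Vp(Y)$ is central.

**Step 1: decompose $V\otimes W$.** Let $w$ be the highest weight vector of $W$. The formula for $\Delta(f_\alpha)$ shows that $V\otimes w$ generates $V\otimes W$. Adjoin the generating subspaces $V_\nu\otimes w$ one at a time, in order of decreasing $\operatorname{ht}\nu$. This gives a filtration by submodules. Since $\Delta(e_\alpha)(v\otimes w)=e_\alpha v\otimes K_{-\alpha/2}w$, the quotient belonging to $\nu$ is generated by highest weight vectors of weight $\lambda+\nu$.

By (F3), $Y$ acts on this quotient as $\omega_\nu\in k^\times t^{-2\operatorname{ht}\nu}$. These scalars are distinct. So $Y$ is diagonalisable, and its eigenspaces are submodules isomorphic to these quotients. If $\Pi_\nu$ denotes the projection onto the $\omega_\nu$-eigenspace, then
$$p(Y)=\sum_\nu p(\omega_\nu)\,\Pi_\nu,\qquad Z_X|_{V\otimes W}=\sum_\nu s_X(\lambda+\nu)\,\Pi_\nu .$$
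By Lemma 4, $\operatorname{Tr}_V\Pi_\nu$ is an endomorphism of the Verma module $W$, hence a scalar $\tau_\nu$. It does not depend on $\mu$, and
$$\chi_\lambda(C)=\sum_\nu\tau_\nu\,p(\omega_\nu).\tag{6}$$

**Step 2: read off $\tau_\nu$.** Lemma 5 says that $\sum_\nu\tau_\nu s_X(\lambda+\nu)=s_V(\mu)s_X(\lambda)$. Insert (5) and cancel $q^{2(\lambda+\rho,\mu+\rho)}$:
$$\sum_\nu\frac{\tau_\nu}{d(\lambda+\nu)}\,q^{2(\nu,\mu+\rho)}=\sum_\nu\frac{\operatorname{sdim}V_\nu}{d(\lambda)}\,q^{2(\nu,\mu+\rho)}\qquad\text{for all }\mu\in P.$$
Distinct characters of the group $P$ are linearly independent. Therefore
$$\tau_\nu=\operatorname{sdim}V_\nu\;\frac{d(\lambda+\nu)}{d(\lambda)}.\tag{7}$$
Together with (6), this proves (1) at the weight $\lambda$.

**Step 3: set $t=1$.** By the triangular decomposition, $\chi_\kappa(C)$ is a Laurent polynomial over $k$ in the variables $q^{(\kappa,\xi)}$. It is the same polynomial for all highest weight modules. Suppose that no factor of $d(\Lambda)$ or of any $d(\Lambda+\nu)$ has a zero or pole at $\Lambda$. Then we may set $t=1$, and we obtain (1) at $\Lambda$.

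Such weights are Zariski dense. So the right side of (1), as a rational function, equals the Laurent polynomial $\chi_\Lambda(C)$. This proves the theorem for every $\Lambda$. ∎

## 5. Proof of Theorem 1

For the vector module, $c=m-n-1$, $\operatorname{sdim}V_{\varepsilon_a}=(-1)^{[a]}$, and the argument of $p$ in (1) is $q^{-c}x_a$. Take $p(z)=\big((z-1)/(q-q^{-1})\big)^l$.

By (7), each $\tau_\nu$ has $t$-adic valuation zero. So by (6), for $l\geq1$, $\chi_\lambda(C_l)$ has a pole of order exactly $2l\operatorname{ht}\Lambda_0>0$ at $t=0$. The central elements $C_1,C_2,\dots$ are therefore linearly independent.

It remains to check that $B_a=d(\Lambda+\varepsilon_a)/d(\Lambda)$. Put
$$r_b=\frac{q_bx_a-y_b}{x_a-x_b},\qquad\sigma=q^c\prod_bq_b^{-1}=\begin{cases}q^{-1},&m\text{ even},\\1,&m\text{ odd}.\end{cases}$$
Then $B_a=\sigma f(a)\prod_{b\ne a}r_b$.

If $\varepsilon_a=0$, then $x_a=1$ and $r_br_{\bar b}=1$ for all $b\neq a$. So $B_a=1$, as required.

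Now let $\varepsilon_a\ne0$, and write $x=x_a$, $y=y_a$. The factor that a root $\alpha$ contributes to $d(\Lambda+\varepsilon_a)/d(\Lambda)$ is unchanged under $\alpha\mapsto-\alpha$. It equals $1$ if $(\alpha,\varepsilon_a)=0$. So only the roots $\varepsilon_a-\varepsilon_b$ matter. For $b\ne a,\bar a$, such a root contributes
$$\Big(\frac{q_ay-q_a^{-1}y_b}{y-y_b}\Big)^{(-1)^{[a]+[b]}}.$$
If $\varepsilon_b\ne0$, this is exactly $r_b$, because $q_b=q_a$ for equal parities and $q_b=q_a^{-1}$ for opposite parities. If $\varepsilon_b=0$, then $r_b=1$. The part of $B_a$ not yet matched is thus
$$\sigma f(a)\,r_{\bar a}=\sigma f(a)\,\frac{x-x^{-1}}{y-y^{-1}}=
\begin{cases}\dfrac{q^{-1}x-qx^{-1}}{y-y^{-1}},&m\text{ even},\\[3mm]
\dfrac{(x+q)(x-q^{-1})}{x\,(y-y^{-1})},&m\text{ odd}.\end{cases}\tag{8}$$
The roots not yet matched contribute as follows.

| $m$ | $[a]$ | $x$ | roots | contribution |
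|---|---|---|---|---|
| even | $0$ | $qy$ | none | $1$ |
| even | $1$ | $q^{-1}y$ | $2\varepsilon_a$ | $\dfrac{q^{-2}y-q^2y^{-1}}{y-y^{-1}}$ |
| odd | $0$ | $qy$ | $\varepsilon_a$ | $\dfrac{qy-q^{-1}}{y-1}$ |
| odd | $1$ | $q^{-1}y$ | $\varepsilon_a,\ 2\varepsilon_a$ | $\dfrac{y-1}{q^{-1}y-q}\cdot\dfrac{q^{-2}y-q^2y^{-1}}{y-y^{-1}}=\dfrac{q^{-1}y+q}{y+1}$ |

In each row, substituting the value of $x$ into (8) gives the last column. ∎

## 6. Remarks

**Numerical values of $q$.** For the vector module, the entries of $Y$ are polynomials in the generators with coefficients in $\mathbb Z[q^{\pm1/2}]$ [DGL2]. Evaluating $C_l$ on a highest weight vector introduces only powers of $q-q^{-1}$ as denominators. So the formula of Theorem 1 specialises to every complex $q\ne0,\pm1$. The proof of centrality in Lemma 4 is unchanged.

**Other superalgebras.** Sections 3 and 4 never use the shape of the orthosymplectic root system. They prove (1) for any quantum superalgebra satisfying (F1)–(F3). One takes for $P$ a lattice with a nondegenerate rational form that contains the half-roots and the weights of $V$, and adjoins a suitable root of $q$.

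## References

- [CHW] S. Clark, D. Hill, W. Wang, *Quantum shuffles and quantum supergroups of basic type*, Quantum Topol. 7 (2016).
- [DGL1] K. A. Dancer, M. D. Gould, J. Links, *Eigenvalues of Casimir invariants for $U_q[osp(m|n)]$*, arXiv:math/0506110.
- [DGL2] K. A. Dancer, M. D. Gould, J. Links, *Lax operator for the quantised orthosymplectic superalgebra $U_q[osp(m|n)]$*, arXiv:math/0504373.
- [Dr] V. G. Drinfeld, *On almost cocommutative Hopf algebras*, Leningrad Math. J. 1 (1990).
- [DZ] Y. Dai, Y. Zhang, *Higher-order Casimir elements and hook partitions for quantum groups of types B, C and D*, arXiv:2509.17327.
- [Et] P. Etingof, *Central elements for quantum affine algebras and affine Macdonald's operators*, arXiv:q-alg/9412007.
- [EV] P. Etingof, A. Varchenko, *Traces of intertwiners for quantum groups and difference equations, I*, arXiv:math/9907181.
- [FT] M. Flattery, M. P. Tuite, *Generating functions for Casimir invariants of simple Lie algebras*, arXiv:2609.30635.
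- [GLZ] M. D. Gould, J. R. Links, Y.-Z. Zhang, *Eigenvalues of Casimir invariants for type-I quantum superalgebras*, arXiv:q-alg/9506019.
- [GP] N. Geer, B. Patureau-Mirand, *Multivariable link invariants arising from Lie superalgebras of type I*, arXiv:math/0609034.
- [GZB] M. D. Gould, R. B. Zhang, A. J. Bracken, *Generalized Gel'fand invariants and characteristic identities for quantum groups*, J. Math. Phys. 32 (1991).
- [KT] S. M. Khoroshkin, V. N. Tolstoy, *Universal $R$-matrix for quantized (super)algebras*, Comm. Math. Phys. 141 (1991).
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Ok] S. Okubo, *Casimir invariants and vector operators in simple and classical Lie algebras*, J. Math. Phys. 18 (1977).
- [Wi] E. Witten, *Quantum field theory and the Jones polynomial*, Comm. Math. Phys. 121 (1989).
- [Ya] H. Yamane, *Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices*, Publ. RIMS 30 (1994).
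- [ZG] R. B. Zhang, M. D. Gould, *Universal $R$-matrices and invariants of quantum supergroups*, J. Math. Phys. 32 (1991).
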